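\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fh}{\mathfrak{h}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

\title{A short proof of the reduction from $G(m,r,n)$ to $G(r,r,n)$\\ for rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

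\begin{document}

\maketitle

\begin{abstract}
Devadas and Sam showed that, for $\hbar=0$ and generic parameters, an irreducible representation of the rational Cherednik algebra of $G(m,r,n)$ whose lowest weight factors through $G(r,r,n)$ is obtained from its counterpart for $G(r,r,n)$ by the substitution $x_i \mapsto x_i^{m/r}$. We give a short proof which computes the kernel of the contravariant form directly, by induction on degree. It needs no degeneration of the algebra and no analysis of composition factors. It works in every characteristic not dividing $m$, and also for $\hbar=1$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this note, we give a short proof of a theorem of Devadas and Sam \cite[Theorem 5.4]{DS} on the rational Cherednik algebras of the reflection groups $G(m,r,n)$. These algebras were introduced in \cite{EG}, and \cite{BC} develops their representation theory in positive characteristic.

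An irreducible lowest-weight representation is the quotient of a Verma module $M = K[x_1,\dots,x_n] \otimes \tau$ by the kernel $J$ of a contravariant form, and the basic problem is to find $J$. Put $q = m/r$, and suppose that $\tau$ is pulled back along the surjection $G(m,r,n) \to G(r,r,n)$ which takes $q$th powers of matrix entries. Then $M$ is also a Verma module for the smaller group, and so has a second kernel $J^1$. Let $J^q$ be the $K[x_1,\dots,x_n]$-module generated by the image of $J^1$ under $x_i \mapsto x_i^q$. The theorem says that, for generic parameters, $M/J^q$ is an irreducible representation of the Cherednik algebra of $G(m,r,n)$. In other words, $J = J^q$.

The proof in \cite{DS} begins by comparing the Dunkl operators of the two groups on monomials, a calculation with four cases. An induction with the commutation relations then shows that $J^q$ is a submodule. Next, the algebra is degenerated to one built from $(\bZ/q)^n$, whose irreducible module is found with a socle criterion, and the composition factors of the limit are used to restrict the possible submodules of $M/J^q$. The comparison of Dunkl operators rules out those that remain.

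We work with $J$ instead of $J^q$. The one new step is a cancellation lemma: a monomial with exponents less than $q$ can be cancelled, modulo $J$, from a vector which otherwise involves only $x_1^q,\dots,x_n^q$. The reason is that a failure of cancellation would make a transcendental number an eigenvalue of an algebraic operator. With this lemma, the comparison of Dunkl operators shows that membership in $J$ and membership in $J^1$ obey the same recursion, and both inclusions between $J$ and $J^q$ follow at once. So we never have to check that $J^q$ is a submodule, or to study submodules of $M/J^q$. The comparison itself needs no cases, since it is the logarithmic derivative of the factorization of $x_j^q - \eta x_k^q$.

Several ingredients come from earlier work. For $\hbar=0$, the comparison formula is \cite[Lemma 5.1]{DS}, and only its proof differs here. Over $\bC$, Dunkl and Opdam \cite[\S 3]{DO} had already studied the polynomial representation for $G(m,1,n)$ by writing polynomials in the form $x^a g(x_1^m,\dots,x_n^m)$ and passing to type $A$ operators; they describe the kernel of the form by means of nonsymmetric Jack polynomials. The operator in our cancellation lemma differs from one of their commuting operators by an element of the group algebra, and their \S 2 writes Dunkl operators with logarithmic differentials. The principle that the rank $1$ case controls generic parameters underlies the degenerations in \cite{DS} and in Chmutova--Etingof \cite[\S 4.2]{CE}, and our transcendence argument is another way to use it. The recursion for $J$ is standard, and appears for instance in Cai--Kalinov \cite[\S 1.2]{CK}.

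The note is arranged as follows. \S\ref{sec:background} recalls the definitions and the basic properties of $J$. The only facts that we quote are the PBW theorem and the formula for Dunkl operators. In \S\ref{sec:reduction} we prove the two lemmas and the theorem, and deduce the formula for Hilbert series.

\section{Background} \label{sec:background}

\subsection{Reflection groups}

Fix positive integers $m,r,n$ with $m = qr$ for an integer $q$. Let $K$ be a field containing a primitive $m$th root of unity $\xi$. In particular, $q \ne 0$ in $K$. Put $\zeta = \xi^r$, which has order $q$. Let $y_1,\dots,y_n$ be the standard basis of $\fh = K^n$, and let $x_1,\dots,x_n$ be the dual basis.

The group $G(m,r,n)$ consists of the monomial $n \times n$ matrices whose nonzero entries are $m$th roots of unity with product a $q$th root of unity. An element $s$ is a {\bf reflection} if $1-s$ has rank $1$, and then $\alpha_s$ denotes a vector spanning $(1-s)\fh^*$. The reflections are listed below, with variables that are not mentioned left fixed.
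\begin{itemize}
\item The diagonal reflections $t_i^k$ for $0<k<q$, where $t_i \colon x_i \mapsto \zeta x_i$. We take $\alpha_s = x_i$. For each $k$, the elements $t_1^k,\dots,t_n^k$ form one conjugacy class.
\item The reflections $s_{jk}^\lambda \colon x_j \mapsto \lambda x_k,\ x_k \mapsto \lambda^{-1}x_j$ for $j<k$ and $\lambda^m=1$. We take $\alpha_s = x_j - \lambda x_k$.
\end{itemize}
Write $\cS$ for the set of all reflections and $\cS_0$ for those of the second kind.

\subsection{Rational Cherednik algebras and Dunkl operators}

Let $G = G(m,r,n)$. Choose $\hbar \in K$ and a conjugation-invariant function $s \mapsto c_s$ from $\cS$ to $K$. We call $c$ {\bf generic} if its values on the distinct conjugacy classes are algebraically independent over the prime field. The {\bf rational Cherednik algebra} $\bH(G)$ is generated by $K[G]$, $\fh$ and $\fh^*$, with $G$ acting on $\fh$ and $\fh^*$ by conjugation, subject to
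\[
[x_i,x_j] = [y_i,y_j] = 0, \qquad [y_i,x_j] = \hbar\delta_{ij} - \sum_{s \in \cS} c_s\,(y_i,(1-s)x_j)\,s.
\]
Put $A = K[x_1,\dots,x_n]$. The PBW theorem says that multiplication gives an isomorphism of vector spaces $A \otimes K[G] \otimes K[y_1,\dots,y_n] \to \bH(G)$.

For an irreducible representation $\tau$ of $G$, the {\bf Verma module} is $M = A \otimes \tau$, graded by the degree in $A$. Here $A$ acts by multiplication, $G$ acts diagonally, and $y_i$ acts by the {\bf Dunkl operator}
\begin{equation} \label{eqn:dunkl}
D_i(f \otimes v) = \hbar\, \partial_i f \otimes v - \sum_{s \in \cS} c_s \frac{\partial_i \alpha_s}{\alpha_s}\,(1-s)f \otimes sv,
\end{equation}
where $\partial_i = \partial/\partial x_i$. See \cite[\S\S 2.3--2.4]{BC} for these facts.

\subsection{The contravariant form}

Let $\eps \colon M \to \tau$ be the projection to degree $0$. In multi-index notation, the {\bf contravariant form} pairs $w \in M$ with $y^\mu \otimes \ell \in K[y_1,\dots,y_n] \otimes \tau^*$ to give $\ell(\eps(D^\mu w))$. So its kernel is
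\[
J = \{ w \in M \mid \eps(D^\mu w) = 0 \text{ for all } \mu \in \bZ_{\ge 0}^n \}.
\]
The following properties are standard (see \cite[\S\S 2.5--2.6]{BC}); we recall the proof.

\begin{proposition} \label{prop:J}
$J$ is a graded $\bH(G)$-submodule which vanishes in degree $0$, and $M/J$ is irreducible. If $w \in M$ is homogeneous of positive degree, then
\begin{equation} \label{eqn:recursion}
w \in J \iff D_i w \in J \text{ for all } i.
\end{equation}
\end{proposition}

\begin{proof}
The vector $\eps(D^\mu w)$ depends only on the component of $w$ of degree $|\mu|$, so $J$ is graded. The vanishing in degree $0$ and \eqref{eqn:recursion} are immediate from the definition. For $f \in A$ and $g \in G$ we have $\eps(fgy^\mu w) = f(0)\,g\,\eps(D^\mu w)$. Hence $J = \{w \mid \eps(\bH(G)w) = 0\}$ by PBW, and this is a submodule. Finally, if $w \notin J$, let $d$ be the largest degree in which its component is not in $J$. For some $\mu$ with $|\mu| = d$, the vector $D^\mu w$ is congruent modulo $J$ to a nonzero element of $\tau$, and such an element generates $M$.
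\end{proof}

\section{Reducing $G(m,r,n)$ to $G(r,r,n)$} \label{sec:reduction}

Let $G = G(m,r,n)$ and $G' = G(r,r,n)$, and let $\pi \colon G \to G'$ be the surjective homomorphism which takes the $q$th power of every entry. It kills the $t_i$. The reflections of $G'$ are the $s_{jk}^\eta$ with $\eta^r = 1$, and the elements of $\cS_0$ above $s_{jk}^\eta$ are the $q$ reflections $s_{jk}^\lambda$ with $\lambda^q = \eta$. These are conjugate to each other under powers of $t_k$, so $\pi$ identifies the conjugacy classes in $\cS_0$ with the conjugacy classes of reflections in $G'$. We form $\bH(G')$ using the same $\hbar$ and the parameters $c_{\pi(s)} = c_s$ for $s \in \cS_0$.

Let $\tau$ be an irreducible representation of $G'$, on which $G$ acts through $\pi$. Then $M = A \otimes \tau$ is a Verma module for both algebras. Write $D_i$ and $J$ for the Dunkl operators and the kernel attached to $G$, and $D_i'$ and $J^1$ for those attached to $G'$. Let $\phi$ be the substitution $x_i \mapsto x_i^q$, applied to rational functions or to the first factor of $M$, and put $J^q = A \cdot \phi(J^1)$. Note that $g\,\phi(f) = \phi(\pi(g)f)$ for $g \in G$ and $f \in A$.

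Let $c_k$ be the parameter of the reflections $t_i^k$, and let $K_0 \subseteq K$ be the subfield generated by $\xi$, $\hbar$, and the $c_s$ with $s \in \cS_0$. Our only assumption on the parameters is that
\begin{equation} \label{eqn:hyp}
\kappa_b = \sum_{k=1}^{q-1} c_k (1-\zeta^{kb}) \quad \text{is transcendental over $K_0$ for $0<b<q$.}
\end{equation}
This holds when $c$ is generic and $\hbar \in \{0,1\}$, since then $c_1,\dots,c_{q-1}$ are algebraically independent over $K_0$, and $c_1$ has the nonzero coefficient $1-\zeta^b$ in $\kappa_b$. The setting of \cite[\S 5]{DS} is the case of generic $c$ and $\hbar=0$.

\begin{lemma} \label{lem:chain}
For $u \in M$, we have $D_i \phi(u) = q x_i^{q-1} \phi(D_i' u)$.
\end{lemma}

\begin{proof}
Take $u = f \otimes v$ and compare the terms of \eqref{eqn:dunkl}. The terms with $\hbar$ agree by the chain rule, and the diagonal reflections contribute nothing because they fix $\phi(f)$. Fix a reflection $s' = s_{jk}^\eta$ of $G'$, and let $s$ run over the elements of $\cS_0$ above it. For each of them,
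\[
c_s\,(1-s)\phi(f) \otimes sv = \phi\big(c_{s'}\,(1-s')f \otimes s'v\big).
\]
Moreover, $\prod_s \alpha_s = \prod_{\lambda^q=\eta}(x_j - \lambda x_k) = x_j^q - \eta x_k^q = \phi(\alpha_{s'})$. The logarithmic derivative of this identity is
\[
\sum_s \frac{\partial_i \alpha_s}{\alpha_s} = q x_i^{q-1}\, \phi\Big(\frac{\partial_i \alpha_{s'}}{\alpha_{s'}}\Big).
\]
Multiply the two displayed equations and sum over $s'$.
\end{proof}

Let $\Lambda = \{0,\dots,q-1\}^n$.

\begin{lemma} \label{lem:cancel}
For $u \in M$ and $a \in \Lambda$, we have $x^a\phi(u) \in J$ if and only if $\phi(u) \in J$.
\end{lemma}

\begin{proof}
Since $J$ is an $A$-module, one direction is clear. For the other, we remove one variable at a time. So let $w = x^a\phi(u)$ with $b = a_i+1 < q$, and suppose that $x_i w \in J$. We must show that $w \in J$. Consider
\[
B = y_i x_i + \sum_{k=1}^{q-1} c_k (1 - \zeta^k t_i^k) \in \bH(G).
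\]
As $t_i w = \zeta^{b-1} w$ and $x_i w \in J$, we have $Bw \equiv \kappa_b w \pmod J$.

On the other hand, $t_i$ acts trivially on $\tau$, so the sum in $B$ exactly cancels the contribution of the diagonal reflections to $D_i x_i$. That is,
\[
B(f \otimes v) = \hbar\, \partial_i(x_i f) \otimes v - \sum_{s \in \cS_0} c_s \frac{\partial_i \alpha_s}{\alpha_s}\,(1-s)(x_i f) \otimes sv.
\]
This formula preserves degree, and all of its constants lie in $K_0$. Write $w$ as a finite sum of tensors $f_j \otimes v_j$ with $f_j$ a monomial of degree at most $d$. Then $w, Bw, B^2w, \dots$ all lie in the $K_0$-span of the finitely many vectors $x^\mu \otimes gv_j$ with $|\mu| \le d$ and $g \in G$. So $P(B)w = 0$ for some nonzero $P \in K_0[z]$. Since $B$ preserves $J$, we get $P(\kappa_b)w \in J$, and $P(\kappa_b) \ne 0$ by \eqref{eqn:hyp}.
\end{proof}

\begin{theorem} \label{thm:main}
Assume \eqref{eqn:hyp}; for example, let $c$ be generic and $\hbar \in \{0,1\}$. Then
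\[
J = J^q = \bigoplus_{a \in \Lambda} x^a \phi(J^1).
\]
In particular, $J^q$ is an $\bH(G)$-submodule of $M$ and the quotient $M/J^q$ is irreducible.
\end{theorem}

\begin{proof}
We first show that $\phi(u) \in J$ if and only if $u \in J^1$. Both kernels are graded, so we may take $u$ homogeneous and use induction on its degree. In degree $0$, both conditions say that $u=0$. In positive degree,
\begin{align*}
\phi(u) \in J
&\iff x_i^{q-1}\phi(D_i' u) \in J \text{ for all } i && \text{by \eqref{eqn:recursion} and Lemma~\ref{lem:chain},}\\
&\iff \phi(D_i' u) \in J \text{ for all } i && \text{by Lemma~\ref{lem:cancel},}\\
&\iff D_i' u \in J^1 \text{ for all } i && \text{by induction,}\\
&\iff u \in J^1 && \text{by \eqref{eqn:recursion} for $G'$.}
\end{align*}

Now $M = \bigoplus_{a \in \Lambda} x^a\phi(M)$ is the decomposition into joint eigenspaces of $t_1,\dots,t_n$. These operators preserve $J$, so $J$ is the direct sum of the spaces $J \cap x^a\phi(M)$. By Lemma~\ref{lem:cancel} and the previous paragraph, $J \cap x^a\phi(M) = x^a\phi(J^1)$. Thus $J$ contains $\phi(J^1)$ and is generated by it over $A$, so $J = J^q$. The last statement follows from Proposition~\ref{prop:J}.
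\end{proof}

We also recover \cite[Corollary 5.5]{DS}.

\begin{corollary}
Under the same assumption, the Hilbert series $h(t)$ of $M/J$ and $h^1(t)$ of $M/J^1$ are related by $h(t) = (1+t+\cdots+t^{q-1})^n\, h^1(t^q)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $M/J$ is the direct sum over $a \in \Lambda$ of copies of $M/J^1$, with degree $d$ of the copy indexed by $a$ placed in degree $qd+|a|$.
\end{proof}

\begin{remark}
The parameters $c_s$ for $s \in \cS_0$ may be arbitrary, provided that \eqref{eqn:hyp} holds, but some condition on the $c_k$ is necessary. For example, take $n=r=1$ and $\hbar=0$. Then $J^1 = (x_1)$, and $D_1 x_1^b = -\kappa_b x_1^{b-1}$ for $0<b<q$. So $J = (x_1^q)$ exactly when $\kappa_1,\dots,\kappa_{q-1}$ are all nonzero.
\end{remark}

\end{document}
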